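\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bD{\mathbf D}\def\bE{\mathbf E}
\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bM{\mathbf M}\def\bP{\mathbf P}
\def\bX{\mathbf X}\def\bs{\mathbf s}\def\bu{\mathbf u}\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}\def\calQ{\mathcal Q}
\def\eps{\varepsilon}\def\hat{\widehat}\def\wt{\widetilde}
\newcommand\ind[1]{\mathbb I(#1)}
\newcommand\inp[2]{\langle #1,#2\rangle}
\newcommand\fro[1]{\|#1\|_{\rm F}}
\newcommand\rn[1]{\|#1\|_{(2r)}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\rank}{rank}

\begin{document}

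\title{A Short Proof of Optimal Clustering by Low-Rank Lloyd's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the clustering of matrix-valued observations under the low-rank mixture model (LrMM). Lyu and Xia proved that Lloyd's algorithm with a truncated SVD in the center update, started from a good clustering, reaches the minimax error rate $\exp(-(1-o(1))\Delta^2/8)$, where $\Delta$ is the {\it separation strength}. Their argument expands the empirical spectral projectors in an infinite series and controls it order by order. We give a short and elementary proof of the full theorem. It treats the truncated SVD only as a Lipschitz map, a property that follows in a few lines from the Eckart--Young theorem, and it needs only one uniform bound on the noise. The proof also weakens the separation condition and removes the condition number from the requirement on the initial clustering. A separate short argument shows that, under Gaussian noise, the condition number can be removed altogether.
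\end{abstract}

\section{Introduction}\label{sec:intro}
Data points that are matrices arise in multi-layer networks \citep{jing2021}, brain imaging \citep{sun2019} and gene expression studies \citep{mai2022}, and their expectations often have low rank. The {\it low-rank mixture model} (LrMM) of \citet{lyu2025} describes $n$ such observations of size $d_1\times d_2$, each being one of $K$ low-rank center matrices plus sub-Gaussian noise. The task is to recover which center generated which observation.

For the Gaussian mixture model (GMM) with unstructured centers, \citet{lu2016} showed that a well-initialized Lloyd's algorithm \citep{lloyd1982} attains the optimal error rate $\exp(-(1-o(1))\Delta^2/8)$, where $\Delta$ is the smallest distance between two centers. \citet{gao2022} placed this result in a general framework, which compares each iterate with an ideal step taken from the true labels. Spectral clustering attains the same rate \citep{loffler2021,zhang2024}. Applied to vectorized matrices with $K=O(1)$, these results require at least $\Delta^2\gg 1+d_1d_2/n$. The main theorem of \citet{lyu2025} shows that truncating the SVD of each cluster average lowers the requirement to $\Delta^2\gg 1+\max\{d_1,d_2\}/n$, for balanced clusters with bounded ranks and condition numbers.

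The obstacle to proving this is that an updated center depends nonlinearly on the noise of the very observation being classified. \citet{lyu2025} overcome it with the spectral representation formula of \citet{xia2021}, whose $k$-th order term is a sum of $\binom{2k}{k}$ matrix products. They split off the noise of one observation inside every product, control the effect of wrong labels through a theorem of \citet{mendelson2016} on product processes, and repeat the analysis for four families of terms. We know of no other proof of their theorem.

We make three contributions. First, we prove that theorem without perturbation series, singular subspaces or chaining. If $\bA$ has a singular value gap, then the truncated SVDs of $\bA$ and of {\it any} matrix $\bB$ differ by at most four times a low-rank norm of $\bA-\bB$. This single inequality bounds the estimation error of the centers, the effect of deleting one noise matrix, and the effect of wrong labels. Secondly, the proof yields a finite-sample bound under weaker conditions, with a contraction factor that tends to zero. Lastly, for Gaussian noise we show that the singular values of the centers need not be restricted at all. The first two contributions do not depend on the last.

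Several ingredients are borrowed. The loss function, the comparison with oracle centers and the final contraction follow \citet{gao2022}. Leaving one observation out is a standard device, used for clustering by \citet{zhang2024} and, term by term, by \citet{lyu2025}. The Lipschitz inequality belongs to the theory of sets of positive reach \citep{federer1959}. Its Frobenius norm version follows from \citet[Lemma~4]{barber2018} and their concavity coefficient for the rank constraint, and we prove the variant we need directly. What is new is that these ingredients suffice for the sharp exponent.

Section~\ref{sec:method} recalls the model and the algorithm. Section~\ref{sec:main} states the main theorem and its finite-sample form. Section~\ref{sec:gauss} treats Gaussian noise, and Section~\ref{sec:disc} contains closing remarks. Complete proofs are in the appendix.

\section{Methodology}\label{sec:method}

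\subsection{Background and notations}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\fro{\cdot}$ for the Frobenius norm, $\inp{\cdot}{\cdot}$ for the trace inner product, and $x_+=\max\{x,0\}$. The singular values of $\bA$ are $\sigma_1(\bA)\ge\sigma_2(\bA)\ge\cdots$, padded with zeros. They obey Weyl's inequality $|\sigma_j(\bA)-\sigma_j(\bB)|\le\|\bA-\bB\|$. Let $[\bA]_q$ be the sum of the $q$ leading terms in the SVD of $\bA$, with ties broken by a fixed measurable rule. The theorem of \citet{eckart1936} says that any such sum minimizes $\fro{\bA-\bP}$ over all $\bP$ of rank at most $q$. For an integer $r\ge1$, define the norm
\[
\rn{\bA}:=\sup\big\{\inp{\bA}{\bB}:\ \rank(\bB)\le 2r,\ \fro{\bB}\le1\big\}.
\]
We use without comment that $\rn{\bA}\le\min\{\fro{\bA},\sqrt{2r}\|\bA\|\}$, and that $\inp{\bA}{\bB}\le\rn{\bA}\fro{\bB}$ whenever $\bB$ is a difference of two matrices of rank at most $r$.

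\subsection{Low-rank sub-Gaussian mixture}
Fix $K\ge2$, labels $\bs^*\in[K]^n$, and centers $\bM_1,\dots,\bM_K\in\RR^{d_1\times d_2}$ of ranks $r_1,\dots,r_K\ge1$. Put $d:=\max\{d_1,d_2\}$ and $r:=\max_kr_k$. The observations are
\[
\bX_i=\bM_{s_i^*}+\bE_i,\qquad i\in[n].
\]
\begin{assumption}\label{as:noise}
The matrices $\bE_1,\dots,\bE_n$ are independent with mean zero, and
\[
\PP\big(\inp{\bE_i}{\bB}\ge x\big)\le\exp\big(-x^2/(2\fro{\bB}^2)\big)\qquad\text{for all }\bB\neq\mathbf 0\text{ and }x>0.
\]
\end{assumption}
This is the noise assumption of \citet{lyu2025}, in their normalization $\sigma_{\sf sg}=1$, except that the entries of $\bE_i$ need not be i.i.d.

Let $n_k^*$ be the size of the $k$-th cluster, and write the smallest size as $m:=\min_kn_k^*=\alpha n/K$. With $\Delta_{ab}:=\fro{\bM_a-\bM_b}$, the {\it separation strength}, {\it signal strength} and {\it condition number} are
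\[
\Delta:=\min_{a\ne b}\Delta_{ab},\qquad \lambda:=\min_k\sigma_{r_k}(\bM_k),\qquad \kappa_0:=\lambda^{-1}\max_k\|\bM_k\|.
\]
The errors of a label vector $\bs\in[K]^n$ are measured by
\[
h(\bs):=\sum_{i=1}^n\ind{s_i\ne s_i^*},\qquad \ell(\bs):=\sum_{i=1}^n\fro{\bM_{s_i}-\bM_{s_i^*}}^2\ \ge\ \Delta^2h(\bs).
\]
Their minima over permutations of the cluster names are denoted by $h_{\sf c}(\bs,\bs^*)$ and $\ell_{\sf c}(\bs,\bs^*)$.

\subsection{Low-rank Lloyd's algorithm}
Given $\bs$, let $n_k(\bs)$ be the number of observations with label $k$, and let $\bar\bX_k(\bs)$ be their average. Starting from $\hat\bs^{(0)}$, the low-rank Lloyd's algorithm computes, for $t=1,2,\dots$,
\begin{equation}\label{eq:alg}
\hat\bM_k^{(t)}=\big[\bar\bX_k(\hat\bs^{(t-1)})\big]_{r_k},\qquad
\hat s_i^{(t)}\in\argmin_{k\in[K]}\fro{\bX_i-\hat\bM_k^{(t)}}^2 .
\end{equation}
As in \citet{lyu2025}, the initial clusters are named after the centers to which they are matched. Thus $\ell(\hat\bs^{(0)})=\ell_{\sf c}(\hat\bs^{(0)},\bs^*)$, and each cluster is fitted with the rank of its own center.

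\section{Optimal Clustering Error Rate of LrMM}\label{sec:main}
The following is the main theorem of \citet{lyu2025}, Theorem~1 in the arXiv version. Their statement also assumes $d\ge C_0\log K$, which we do not need. Their Theorem~3 shows that the constant $1/8$ is minimax optimal.

\begin{theorem}[Lyu and Xia]\label{thm:main}
Let Assumption~\ref{as:noise} hold, and suppose that
\begin{equation}\label{eq:LX}
n^{-1}\ell_{\sf c}(\hat\bs^{(0)},\bs^*)=o\Big(\frac{\alpha\Delta^2}{\kappa_0^2K}\Big)
\qquad\text{and}\qquad
\frac{\Delta^2}{\alpha^{-1}(\kappa_0^2\vee Kr)Kr(d/n+1)}\to\infty .
\end{equation}
Then, with probability at least $1-e^{-\Delta}-e^{-c_0d}$ for an absolute constant $c_0>0$, the iterates \eqref{eq:alg} satisfy
\[
n^{-1}h_{\sf c}(\hat\bs^{(t)},\bs^*)\le\exp\Big(-(1-o(1))\frac{\Delta^2}{8}\Big)+\frac1{2^t}\qquad\text{for all }t\ge1 .
\]
\end{theorem}

We obtain it by letting $\eps\to0$ in the next bound. That bound is uniform over the starting point, so $\hat\bs^{(0)}$ may depend on the data in any way.

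\begin{theorem}\label{thm:finite}
There is an absolute constant $C_*\ge9$ with the following property. Let Assumption~\ref{as:noise} hold, let $0<\eps\le1/104$, and suppose that
\begin{align}
\text{separation strength:}&\qquad \eps^2\Delta^2\ge C_*r(d+n)/m,\label{eq:sep}\\
\text{signal strength:}&\qquad \lambda^2\ge C_*(d+n)/m.\label{eq:sig}
\end{align}
Then, with probability at least $1-e^{-\eps\Delta^2}-e^{-(d+n)}$, for every $\hat\bs^{(0)}$ with $\ell(\hat\bs^{(0)})\le\eps^2m\Delta^2$ and every $t\ge1$,
\[
n^{-1}h(\hat\bs^{(t)})\le\exp\Big(-(1-52\eps)\frac{\Delta^2}{8}\Big)+(24\eps)^t .
\]
\end{theorem}

{\it Comparison of the conditions.} Condition \eqref{eq:sig} is not an extra hypothesis, since it follows from \eqref{eq:LX} and $\Delta\le2\sqrt r\kappa_0\lambda$. In fact, we prove Theorem~\ref{thm:main} under the weaker conditions
\begin{equation}\label{eq:weak}
n^{-1}\ell_{\sf c}(\hat\bs^{(0)},\bs^*)=o\Big(\frac{\alpha\Delta^2}{K}\Big)
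\qquad\text{and}\qquad
\frac{\Delta^2}{\alpha^{-1}\kappa_0^2Kr(d/n+1)}\to\infty .
\end{equation}
The first no longer involves $\kappa_0$. The second saves a factor $Kr$ when $\kappa_0$ is bounded.

{\it Discussions on the proof.} A series expansion converges only if the whole perturbation, including the bias from wrong labels, is small compared with $\lambda$. Our Lipschitz inequality needs a gap at only one of the two matrices compared. We take that matrix to be a true center or the average over a true cluster, so nothing has to be known about the spectrum of $\bar\bX_k(\hat\bs^{(t)})$. Nor is a formula for the fitted centers needed. Once $\bE_i$ has been removed from them, Assumption~\ref{as:noise} applies conditionally and gives the constant $1/8$.

\section{Removing the Signal Strength Condition}\label{sec:gauss}
\citet{lyu2025} suggest that some dependence on $\kappa_0$ may be unavoidable. For Gaussian noise, the iterations need none.

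\begin{theorem}\label{thm:gauss}
Let the $\bE_i$ be independent with i.i.d.\ $\mathcal N(0,1)$ entries, and assume only that $\rank(\bM_k)\le r_k$. Let $0<\eps\le1/1080$ and suppose that \eqref{eq:sep} holds. Then, with probability at least $1-2e^{-\eps\Delta^2}-e^{-(d+n)}$, for every $\hat\bs^{(0)}$ with $\ell(\hat\bs^{(0)})\le\eps^2m\Delta^2$ and every $t\ge1$,
\[
n^{-1}h(\hat\bs^{(t)})\le\exp\Big(-(1-540\eps)\frac{\Delta^2}{8}\Big)+\frac1{2^t}.
\]
\end{theorem}

Thus a center may be arbitrarily weak, or zero, and the algorithm may be run with one common upper bound on the ranks. The proof replaces the leave-one-out step by the independence of Gaussian sample means and residuals. The result is similar in spirit to that of \citet{loffler2021}, who removed spectral gap conditions for spectral clustering under GMM.

\section{Discussions}\label{sec:disc}
Our results concern the Lloyd iterations. The guarantee for tensor-based initialization and the computational lower bound in \citet{lyu2025} are separate results, and their signal strength conditions are unaffected by Theorem~\ref{thm:gauss}. We have not extended Theorem~\ref{thm:gauss} to general sub-Gaussian noise, and we have not tried to optimize the numerical constants.

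\appendix

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\kappa_0\ge1$, \eqref{eq:LX} implies \eqref{eq:weak}. The latter says that $\ell(\hat\bs^{(0)})\le\eta m\Delta^2$ for a deterministic $\eta\to0$, and that $\rho:=m\Delta^2/(\kappa_0^2r(d+n))\to\infty$. Take $\eps^2:=\max\{\eta,C_*/\rho\}\to0$. Then \eqref{eq:sep} and the initial condition of Theorem~\ref{thm:finite} hold. Moreover, $\Delta\le2\max_k\fro{\bM_k}\le2\sqrt r\kappa_0\lambda$ gives $\lambda^2\ge\rho(d+n)/(4m)$, so \eqref{eq:sig} eventually holds. Finally, \eqref{eq:sep} gives $\eps\Delta\ge1$, so $e^{-\eps\Delta^2}\le e^{-\Delta}$. As $h_{\sf c}\le h$ and eventually $24\eps\le1/2$, Theorem~\ref{thm:finite} yields the claim with $c_0=1$.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:proof}
We use two lemmas, both proved in Appendix~\ref{sec:lemmas}.

\begin{lemma}\label{lem:lip}
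Let $1\le q\le r$. If $\sigma_q(\bA)\ge2\sigma_{q+1}(\bA)$, and in particular if $\rank(\bA)\le q$, then
\[
\fro{[\bB]_q-[\bA]_q}\le4\rn{\bB-\bA}\qquad\text{for every }\bB.
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
Under Assumption~\ref{as:noise}, there is an absolute constant $C_1\ge1$ such that the event
\[
\calQ:=\Big\{\Big\|\sum_{i=1}^nw_i\bE_i\Big\|\le C_1\sqrt{d+n}\,\|\bw\|\ \text{ for all }\bw\in\RR^n\Big\}
\]
has probability at least $1-e^{-(d+n)}$.
\end{lemma}

\paragraph*{Step 1: Oracle Centers}
Set $C_*:=9C_1^2$. By \eqref{eq:sep},
\begin{equation}\label{eq:K}
K\le n/m\le\eps^2\Delta^2/8,
\end{equation}
and on $\calQ$,
\begin{equation}\label{eq:noise}
\Big\|\sum_iw_i\bE_i\Big\|_{(2r)}\le\eps\Delta\sqrt m\,\|\bw\|\qquad\text{for all }\bw\in\RR^n .
\end{equation}
All pathwise bounds below are asserted on $\calQ$. We never condition on $\calQ$.

Let $\bar\bE_k^*$ be the average of the noise over the $k$-th true cluster, and put $\bar\bX_k^*:=\bar\bX_k(\bs^*)=\bM_k+\bar\bE_k^*$. Define the oracle centers and their leave-one-out versions by
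\[
\wt\bM_k:=[\bar\bX_k^*]_{r_k},\qquad \wt\bM_{-i}:=\big[\bar\bX_b^*-\bE_i/n_b^*\big]_{r_b}\quad\text{where }b=s_i^* .
\]
Both $\bar\bE_k^*$ and $\bar\bE_b^*-\bE_i/n_b^*$ have the form $\sum_jw_j\bE_j$ with $\|\bw\|\le m^{-1/2}$. Hence \eqref{eq:noise} and Lemma~\ref{lem:lip}, with $\bA$ a true center, give
\begin{equation}\label{eq:oracle}
\fro{\wt\bM_k-\bM_k}\le4\eps\Delta,\qquad\fro{\wt\bM_{-i}-\bM_{s_i^*}}\le4\eps\Delta .
\end{equation}
By \eqref{eq:sig}, $\|\bar\bE_k^*\|\le C_1\sqrt{(d+n)/m}\le\lambda/3$. Weyl's inequality then gives $\sigma_{r_k}(\bar\bX_k^*)\ge2\lambda/3\ge2\sigma_{r_k+1}(\bar\bX_k^*)$. So Lemma~\ref{lem:lip} also applies with $\bA=\bar\bX_k^*$:
\begin{equation}\label{eq:stable}
\fro{[\bB]_{r_k}-\wt\bM_k}\le4\rn{\bB-\bar\bX_k^*}\qquad\text{for every }\bB .
\end{equation}

\paragraph*{Step 2: One Iteration}
Call $\bs$ {\it admissible} if $\ell(\bs)\le\eps^2m\Delta^2$. In that case $h(\bs)\le\eps^2m$ and $n_k(\bs)\ge m/2$. Let one iteration from an admissible $\bs$ produce centers $\hat\bM_k$ and labels $\bs'$, and abbreviate $\ell:=\ell(\bs)$ and $\ell':=\ell(\bs')$. Put
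\[
w_{ik}:=\ind{s_i=k}-\ind{s_i^*=k},\qquad h_k:=\sum_iw_{ik}^2,
\]
so that $h_k\le h(\bs)$ and $\sum_kh_k=2h(\bs)$. Define $w_{ik}'$ and $h_k'$ from $\bs'$ in the same way.

We first bound $\bH_k:=\hat\bM_k-\wt\bM_k$. The residuals $\bX_i-\bar\bX_k^*$ sum to zero over the $k$-th true cluster, so
\[
n_k(\bs)\big(\bar\bX_k(\bs)-\bar\bX_k^*\big)=\sum_iw_{ik}(\bX_i-\bar\bX_k^*)
=\sum_{i:\,s_i=k\ne s_i^*}(\bM_{s_i^*}-\bM_k)+\sum_iw_{ik}\bE_i-\Big(\sum_iw_{ik}\Big)\bar\bE_k^* .
\]
By Cauchy--Schwarz and \eqref{eq:noise}, the three terms have $\rn{\cdot}$-norm at most $\sqrt{h_k\ell}$, $\eps\Delta\sqrt{mh_k}$ and $\eps\Delta h_k$. Each of these is at most $\eps\Delta\sqrt{mh_k}$. Therefore \eqref{eq:stable} gives
\begin{equation}\label{eq:H}
\fro{\bH_k}\le4\cdot\frac2m\cdot3\eps\Delta\sqrt{mh_k}=24\eps\Delta\sqrt{h_k/m}.
\end{equation}
In particular $\fro{\bH_k}\le24\eps^2\Delta\le\eps\Delta$, and so $\fro{\hat\bM_k-\bM_k}\le5\eps\Delta$ by \eqref{eq:oracle}.

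Let $S:=\{i:s_i'\ne s_i^*\}$. For $i\in S$ with $a=s_i'$ and $b=s_i^*$, expanding $\fro{\bX_i-\hat\bM_a}^2\le\fro{\bX_i-\hat\bM_b}^2$ yields
\begin{equation}\label{eq:point}
2\inp{\bE_i}{\hat\bM_a-\hat\bM_b}\ge\fro{\bM_b-\hat\bM_a}^2-\fro{\bM_b-\hat\bM_b}^2
\ge\big((1-5\eps)^2-(5\eps)^2\big)\Delta_{ab}^2 .
\end{equation}
Summing over $S$, we obtain
\begin{equation}\label{eq:basic}
\Big(\frac12-5\eps\Big)\ell'\le
\underbrace{\sum_{i\in S}\inp{\bE_i}{\wt\bM_{s_i'}-\wt\bM_{-i}}}_{\beta_1}
+\underbrace{\sum_{i\in S}\inp{\bE_i}{\wt\bM_{-i}-\wt\bM_{s_i^*}}}_{\beta_2}
+\underbrace{\sum_{i\in S}\inp{\bE_i}{\bH_{s_i'}-\bH_{s_i^*}}}_{\beta_3}.
\end{equation}

\paragraph*{Step 2.1: Bounding $\beta_1$}
For $a\ne b=s_i^*$, let $\bG_{ia}:=\wt\bM_a-\wt\bM_{-i}$ if this matrix has Frobenius norm at most $(1+8\eps)\Delta_{ab}$, and let $\bG_{ia}:=\mathbf 0$ otherwise. It is a function of $(\bE_j)_{j\ne i}$, hence independent of $\bE_i$. With $\theta:=1/2-7\eps$, define
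\[
W:=\sum_{i=1}^n\sum_{a\ne s_i^*}\big(\inp{\bE_i}{\bG_{ia}}-\theta\Delta_{as_i^*}^2\big)_+ ,
\]
which depends on neither $\bs$ nor $\bs'$. By \eqref{eq:oracle}, $\bG_{ia}=\wt\bM_a-\wt\bM_{-i}$ on $\calQ$, so
\[
\beta_1\le\theta\ell'+W .
\]
Apply Assumption~\ref{as:noise} conditionally on $\bG_{ia}$, and use $\int_y^\infty e^{-x^2/(2v)}dx\le(v/y)e^{-y^2/(2v)}$. Each summand of $W$ then has expectation at most
\begin{equation}\label{eq:tail}
\int_{\theta\Delta_{ab}^2}^\infty\exp\Big(-\frac{x^2}{2(1+8\eps)^2\Delta_{ab}^2}\Big)dx
\le\frac{(1+8\eps)^2}{\theta}\exp\Big(-\Big(\frac{1-14\eps}{1+8\eps}\Big)^2\frac{\Delta_{ab}^2}{8}\Big)
\le4e^{-(1-44\eps)\Delta^2/8}.
\end{equation}
By Markov's inequality, with probability at least $1-e^{-\eps\Delta^2}$,
\begin{equation}\label{eq:W}
W\le4nK\xi,\qquad\text{where }\xi:=e^{-(1-52\eps)\Delta^2/8}.
\end{equation}

\paragraph*{Step 2.2: Bounding $\beta_2$}
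By \eqref{eq:stable}, $\fro{\wt\bM_{-i}-\wt\bM_{s_i^*}}\le4\rn{\bE_i}/m$. Together with \eqref{eq:noise}, this gives
\[
\beta_2\le\frac4m\sum_{i\in S}\rn{\bE_i}^2\le4\eps^2\Delta^2|S|\le4\eps^2\ell' .
\]

\paragraph*{Step 2.3: Bounding $\beta_3$}
Group the terms by cluster, and apply \eqref{eq:noise} and \eqref{eq:H}:
\[
\beta_3=\sum_k\Big\langle\sum_iw_{ik}'\bE_i,\bH_k\Big\rangle\le24\eps^2\Delta^2\sum_k\sqrt{h_k'h_k}
\le24\eps^2\Delta^2\big(h(\bs')+h(\bs)\big)\le24\eps^2(\ell'+\ell).
\]

\paragraph*{Step 3: Contraction}
Suppose that both $\calQ$ and \eqref{eq:W} hold. Inserting the three bounds into \eqref{eq:basic} gives $(2\eps-28\eps^2)\ell'\le W+24\eps^2\ell$. Since $28\eps\le1$, it follows from \eqref{eq:K} that, for every admissible $\bs$,
\begin{equation}\label{eq:contract}
\ell'\le\frac{4nK\xi}{\eps}+24\eps\,\ell\le\frac12n\xi\Delta^2+24\eps\,\ell .
\end{equation}
By \eqref{eq:K} and $52\eps\le1/2$, we have $n\xi\le\eps^2m\,(\Delta^2/8)e^{-\Delta^2/16}\le\eps^2m$. As $24\eps\le1/2$, \eqref{eq:contract} shows that $\bs'$ is again admissible. Thus \eqref{eq:contract} applies at every iteration, and
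\[
\Delta^2h(\hat\bs^{(t)})\le\ell(\hat\bs^{(t)})\le n\xi\Delta^2+(24\eps)^t\ell(\hat\bs^{(0)})\le n\Delta^2\big(\xi+(24\eps)^t\big).
\]
Dividing by $n\Delta^2$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:gauss}}
We keep the notation of Section~\ref{sec:proof}. The bounds \eqref{eq:K} and \eqref{eq:noise} used only \eqref{eq:sep}, so they remain valid.

\paragraph*{Step 1: One Iteration}
For admissible $\bs$, let $\bar\bE_k(\bs)$ be the average of $\bE_i$ over $\{i:s_i=k\}$, and put $\bD_k(\bs):=[\bar\bX_k(\bs)]_{r_k}-\bM_k$. On $\calQ$, \eqref{eq:noise} and Cauchy--Schwarz give
\[
\rn{\bar\bE_k(\bs)}\le\sqrt2\eps\Delta,\qquad
\fro{\bar\bX_k(\bs)-\bar\bE_k(\bs)-\bM_k}\le\sqrt{\ell(\bs)/n_k(\bs)}\le\sqrt2\eps\Delta .
\]
Hence $\fro{\bD_k(\bs)}\le12\eps\Delta$, by Lemma~\ref{lem:lip} with $\bA=\bM_k$. Redefine $\bD_k(\bs)$ to be zero whenever this last bound fails, which changes nothing on $\calQ$. For any $\bs'\in[K]^n$, set
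\[
R(\bs,\bs'):=\sum_i\big\langle\bE_i-\bar\bE_{s_i}(\bs),\ \bD_{s_i'}(\bs)-\bD_{s_i^*}(\bs)\big\rangle .
\]
On $\calQ$ we have $\inp{\bar\bE_k(\bs)}{\bD_a(\bs)-\bD_b(\bs)}\le24\sqrt2\eps^2\Delta^2\le\eps\Delta^2$. So if $\bs'$ is the update of $\bs$, summing \eqref{eq:point} with $12\eps$ in place of $5\eps$ gives
\begin{equation}\label{eq:gbasic}
\Big(\frac12-12\eps\Big)\ell'\le\sum_i\inp{\bE_i}{\bM_{s_i'}-\bM_{s_i^*}}+\eps\ell'+R(\bs,\bs').
\end{equation}
Define $W$ as in Step 2.1, now with $\bG_{ia}:=\bM_a-\bM_{s_i^*}$ and $\theta:=1/2-133\eps$. The sum in \eqref{eq:gbasic} is at most $\theta\ell'+W$. The computation \eqref{eq:tail} gives $\EE W\le4nKe^{-(1-532\eps)\Delta^2/8}$. Hence, with probability at least $1-e^{-\eps\Delta^2}$, we have $W\le4nK\xi$, where now $\xi:=e^{-(1-540\eps)\Delta^2/8}$.

\paragraph*{Step 2: Bounding $R(\bs,\bs')$}
Fix a deterministic pair with $\bs$ admissible and $\bs'\ne\bs^*$. The matrices $\bD_k(\bs)$ are functions of the averages $\bar\bE_k(\bs)$. The residuals $(\bE_i-\bar\bE_{s_i}(\bs))_{i\le n}$ are an orthogonal projection of a standard Gaussian vector, and they are independent of those averages. Given the averages, $R(\bs,\bs')$ is therefore centered Gaussian with variance at most
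\[
\sum_i\fro{\bD_{s_i'}(\bs)-\bD_{s_i^*}(\bs)}^2\le(24\eps)^2\ell(\bs').
\]
It follows that $\EE\exp\big(R(\bs,\bs')/(24\eps)\big)\le e^{\ell(\bs')}$. Put $u:=2nKe^{-\Delta^2}$. Since $\ell(\bs')\ge\Delta^2$, Markov's inequality gives
\[
\PP\Big(R(\bs,\bs')>24\eps\big(\ell(\bs)+3\ell(\bs')+u\big)\Big)\le e^{-\Delta^2-u}\,e^{-\ell(\bs)}\,e^{-\ell(\bs')} .
\]
Now $\sum_{\bs\in[K]^n}e^{-\ell(\bs)}\le(1+Ke^{-\Delta^2})^n\le e^{u/2}$, and $R(\bs,\bs^*)=0$. By a union bound, with probability at least $1-e^{-\Delta^2}$, we have $R(\bs,\bs')\le24\eps(\ell(\bs)+3\ell(\bs')+u)$ for all admissible $\bs$ and all $\bs'$.

\paragraph*{Step 3: Contraction}
On $\calQ$ and the two events above, \eqref{eq:gbasic} becomes $48\eps\ell'\le W+24\eps(u+\ell)$. Therefore
\[
\ell'\le\frac{4nK\xi}{\eps}+\frac\ell2\le\frac12n\xi\Delta^2+\frac\ell2 .
\]
Since $540\eps\le1/2$, the argument following \eqref{eq:contract} applies, with $1/2$ in place of $24\eps$.\qed

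\section{Proofs of Technical Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:lip}}
Put $\bP:=[\bA]_q$ and $\bH:=[\bB]_q-\bP$. The matrix $\bP+2(\bA-\bP)$ is obtained from $\bA$ by doubling every singular value after the $q$-th. By hypothesis this preserves their order, so $\bP$ is a best rank-$q$ approximation of that matrix too. Comparing $\bP$ with $[\bB]_q$ gives the first inequality below, and the optimality of $[\bB]_q$ for $\bB$ gives the second:
\[
\fro{2(\bA-\bP)}^2\le\fro{2(\bA-\bP)-\bH}^2,\qquad\fro{\bB-\bP-\bH}^2\le\fro{\bB-\bP}^2 .
\]
Expanding the squares, we get $\inp{\bA-\bP}{\bH}\le\frac14\fro{\bH}^2$ and $\inp{\bB-\bP}{\bH}\ge\frac12\fro{\bH}^2$. Subtracting, and using $\rank(\bH)\le2r$, we conclude that $\frac14\fro{\bH}^2\le\inp{\bB-\bA}{\bH}\le\rn{\bB-\bA}\fro{\bH}$.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}
This is the usual net bound for a random tensor \citep{tomioka2014}. Let $T$ be the supremum of $f(\bu,\bv,\bw):=\sum_iw_i\bu^\top\bE_i\bv$ over unit vectors $\bu,\bv,\bw$, so that $\calQ=\{T\le C_1\sqrt{d+n}\}$.

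For fixed unit vectors, the variables $\bu^\top\bE_i\bv$ are independent and centered, with $\PP(|\bu^\top\bE_i\bv|\ge x)\le2e^{-x^2/2}$. Hoeffding's inequality for such variables \citep[Theorem~2.6.3]{vershynin2018} gives $\PP(|f(\bu,\bv,\bw)|\ge x)\le2e^{-cx^2}$ for an absolute constant $c>0$.

The unit sphere of $\RR^p$ has a $1/6$-net with at most $13^p$ points \citep[Corollary~4.2.13]{vershynin2018}. Moving each of the three arguments of $f$ to a nearest net point changes $f$ by at most $3T/6$ in total. So $T$ is at most twice the maximum of $f$ over the nets, and
\[
\PP(\calQ^c)\le2\cdot13^{2d+n}\exp\big(-cC_1^2(d+n)/4\big)\le e^{-(d+n)}
\]
when $C_1$ is a large enough absolute constant.\qed

\end{document}
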